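\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\title[Bending Measures and Ideal Cones]{Isometric Immersions between Hyperbolic Spaces:\\ Bending Measures and Ideal Cones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Roman{introtheorem}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\boldsymbol{R}}
\newcommand{\HH}{\boldsymbol{H}}
\newcommand{\LL}{\boldsymbol{L}}
\newcommand{\B}{\boldsymbol{B}}
\newcommand{\dS}{\boldsymbol{S}^n_1}
\newcommand{\nn}{\boldsymbol{n}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\rank}{\operatorname{rank}}
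\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\claim}[2]{\medskip\noindent{\bf Claim #1.} {\it #2}\smallskip}

\begin{document}

\begin{abstract}
For every $n\ge2$ and every differentiability class from $C^2$ to real-analytic, we parametrize the isometric immersions of $\HH^n$ into $\HH^{n+1}$ by signed measured laminations, with an exact regularity criterion across umbilic points. The smooth immersions ruled by a single family of hyperplanes form the closure of the real-analytic ones, and this set is nowhere dense. We then classify the surfaces of exponential type without assuming analyticity: they are countable sums of ideal cones. For $n\ge3$ there are real-analytic examples which are not cones, and we find the condition on the mean curvature that excludes them.
\end{abstract}
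\maketitle

\section*{Introduction}

A codimension one isometric immersion between simply connected space forms of the same curvature is a cylinder if the curvature is zero \cite{HN}, and is totally geodesic if it is positive \cite{OS}. The hyperbolic space $\HH^n$ admits many more. Nomizu \cite{N} and Ferus \cite{F} constructed umbilic-free isometric immersions $\HH^n\to\HH^{n+1}$ from totally geodesic foliations, and Alexander and Portnoy \cite{AP} described the umbilic-free ones as generalized cylinders. In the presence of umbilic points the foliation becomes a lamination, as in the work of Abe and Haas \cite{AH}. Abe, Mori and Takahashi \cite{AMT} parametrized the smooth immersions by suitable countable families of $\R^n$-valued functions. Hu and Zhao \cite{HZ} reduced the case $n=2$ to a degenerate Monge--Amp\`ere equation.

Honda \cite{H} proved two theorems for $n=2$. The first represents the developable surfaces ruled by complete geodesics in terms of null-causal curves in the space of oriented geodesics of $\HH^3$. The second concerns the surfaces \emph{of exponential type}, whose mean curvature $H$ is proportional to $e^{\pm t}$ along each non-umbilic ruling. It says that a real-analytic one is an \emph{ideal cone}, that is, a cone with vertex at infinity. Honda also gave a smooth example with two vertices.

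In this paper, we give a global representation which covers all isometric immersions, and we remove the analyticity assumption from the study of exponential type. We treat all dimensions $n\ge2$. The index $k$ ranges over $0,1,\dots,\infty,\omega$, where $C^\omega$ means real-analytic and $k+2=k$ for $k=\infty,\omega$.

A \emph{measured lamination} is a signed Radon measure $\mu$ on the space of hyperplanes of $\HH^n$ whose support consists of pairwise disjoint hyperplanes, the \emph{leaves}. If a geodesic $\gamma$ is not contained in a leaf, sending each leaf that meets $\gamma$ to the intersection point gives a measure $\mu_\gamma$ on $\gamma$. We say that $\mu$ is \emph{of class $C^k$} if every $\mu_\gamma$ has a $C^k$ density with respect to arc length. Each $C^2$ isometric immersion has a \emph{bending measure}, which records the angle through which its tangent hyperplane turns. This is the analogue of Thurston's bending measure of a pleated surface \cite{EM}. In Section~\ref{sec:rep} we prove the following.

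\begin{introtheorem}\label{thm:rep}
For all $n\ge2$ and $k\in\{0,1,\dots,\infty,\omega\}$, the bending measure gives a bijection from the congruence classes of $C^{k+2}$ isometric immersions of $\HH^n$ into $\HH^{n+1}$ onto the measured laminations of class $C^k$, taken up to sign.
\end{introtheorem}

\noindent
The immersion is recovered from the linear differential equation \eqref{eq:ode}. Describing an immersion by its leaves and a curvature function goes back to \cite{F,AH,AMT}, and the local theory away from umbilic points is known in low regularity \cite{U}. The new point is the criterion across umbilic points, where the leaves vary only in a Lipschitz manner. It involves the measure alone, is tested on geodesics only, and loses no derivative. For $k=\infty$ it can be tested on a single transversal to each leaf (Proposition~\ref{prop:moment}).

In Section~\ref{sec:curve} we determine how far a representation by one curve can reach. An immersion is \emph{ruled} if $\HH^n$ is a disjoint union of hyperplanes with totally geodesic images. The immersions generated by Honda's curves are ruled. A \emph{tripod} is a triple of distinct non-umbilic leaves, none of which separates the other two.

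\begin{introtheorem}\label{thm:ruled}
Give the space of $C^\infty$ isometric immersions $f:\HH^n\to\HH^{n+1}$ the $C^\infty_{\loc}$ topology. The following are equivalent:
\begin{enumerate}[\rm(i)]
\item $f$ is ruled;
\item $f$ has no tripod;
\item $f$ is a limit of real-analytic isometric immersions.
\end{enumerate}
These immersions form a closed nowhere dense subset.
\end{introtheorem}

Section~\ref{sec:exp} deals with exponential type. A function or tensor is \emph{$k$-flat} at a point if it vanishes there together with its derivatives of order at most $k$.

\begin{introtheorem}\label{thm:exp}
Let $0\le k\le\infty$. A $C^{k+2}$ isometric immersion $f:\HH^2\to\HH^3$ is of exponential type if and only if its second fundamental form is a sum $h=\sum_{v\in V}h_v$ over a non-empty countable set $V\subset\partial\HH^2$, where
\begin{enumerate}[\rm(a)]
\item $h_v\not\equiv0$ is the second fundamental form of a $C^{k+2}$ ideal cone with vertex $v$;
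\item the sets $\{h_v\ne0\}$ are pairwise disjoint;
\item if $V$ is infinite, then $h_v\to0$ in $C^k_{\loc}$ as $v$ runs through $V$.
\end{enumerate}
The decomposition is unique, and every such family occurs. If the points where $H$ is not $k$-flat form a connected set, then $V$ is one point and $f$ is an ideal cone. The sets $V$ that occur are exactly the non-empty countable sets that are not dense in $\partial\HH^2$.
\end{introtheorem}

\noindent
In particular, Honda's second theorem holds for every smooth immersion whose mean curvature has no zero of infinite order. A single geodesic of such zeros is enough to destroy it (Example~\ref{ex:two}).

In higher dimensions, exponential type means that $H\not\equiv0$ is unbounded on every non-umbilic leaf. Here a further condition appears, which is automatic for $n=2$:
\begin{equation}\tag{B}\label{eq:B}
|\grad H|\text{ is bounded on each level set of $H$ in each non-umbilic leaf.}
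\end{equation}

\begin{introtheorem}\label{thm:high}
Let $n\ge3$.
\begin{enumerate}[\rm(1)]
\item For $1\le k\le\infty$, the sums satisfying {\rm(a)--(c)}, with $V\subset\partial\HH^n$, are exactly the second fundamental forms of the $C^{k+2}$ immersions of exponential type satisfying \eqref{eq:B}. A real-analytic immersion of exponential type is an ideal cone if and only if it satisfies \eqref{eq:B}.
\item The real-analytic immersions of exponential type are exactly those whose bending measure is a non-zero analytic density on a proper regular analytic null curve in de Sitter $n$-space. Such an immersion is an ideal cone if and only if the curve is a straight line. For every $n\ge3$ there are umbilic-free examples which are not ideal cones.
\end{enumerate}
\end{introtheorem}

\noindent
Thus Honda's second theorem, as it stands, holds only for $n=2$. For $n=3$ the new examples are swept out by the planes spanning the osculating circles of a curve in $\partial\HH^4$ (Proposition~\ref{prop:osc}). This connects them with the ``drills'' of conformal geometry studied by Langevin and Solanes \cite{LS}.

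\section{Preliminaries}

\subsection{The space of hyperplanes}

Let $\LL^{n+1}$ be Lorentz--Minkowski space, of signature $(-,+,\dots,+)$, and put
\[
\HH^n=\{X \mid \inner XX=-1,\ X_0>0\},\qquad \dS=\{e\mid\inner ee=1\}.
\]
A point $e$ of the de Sitter space $\dS$ defines the hyperplane $L_e=\HH^n\cap e^\perp$, and $|\inner Xe|=\sinh d(X,L_e)$. The space of hyperplanes is $\Pi=\dS/\{\pm1\}$.

The hyperplanes meeting a compact set form a compact subset of $\Pi$. Distinct hyperplanes that meet do so transversally, so limits of disjoint hyperplanes are disjoint or equal. Consequently, for a \emph{lamination} (a closed subset of $\Pi$ with pairwise disjoint elements), the union of the leaves is closed, and the leaf through a point depends continuously on the point.

We use Klein coordinates $z=(x,y)\in\B^n\subset\R\times\R^{n-1}$, where $\B^n$ is the open unit ball, $X=(1,z)/\rho$ and $\rho=\sqrt{1-|z|^2}$. The hyperplane $x=s+p\cdot y$ has unit normal
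\begin{equation}\label{eq:normal}
e=(s,1,-p)/N,\qquad N=\sqrt{1-s^2+|p|^2}.
\end{equation}

\subsection{The potential}

Let $f:\HH^n\to\HH^{n+1}$ be a $C^2$ isometric immersion with unit normal $\nu$, shape operator $A$, second fundamental form $h$ and mean curvature $H=\operatorname{trace}A/n$. We regard $A$ as an $\LL^{n+1}$-valued $1$-form. Write $\LL^{n+2}=\LL^{n+1}\oplus\R\nn$, and for $a\in\LL^{n+1}$ put $R_a(b)=\inner ba\nn-\inner b\nn a$. Let $\Phi(X)$ be the Lorentz transformation which sends $X$ to $f(X)$, sends $\nn$ to $\nu(X)$, and equals $df$ on $T_X\HH^n$. Then
\begin{equation}\label{eq:frame}
\Phi^{-1}d\Phi=R_A,\qquad f(X)=\Phi(X)X.
\end{equation}
The integrability condition of \eqref{eq:frame}, in the sense of distributions, splits into the Codazzi equation $dA=0$ and the Gauss equation $\rank A\le1$. In particular, a point is umbilic if and only if $H=0$ there.

Conversely, let $\alpha$ be a continuous matrix-valued $1$-form on a simply connected domain with $d\alpha+\alpha\wedge\alpha=0$ in the sense of distributions. Then $\Phi^{-1}d\Phi=\alpha$ has a $C^1$ solution, unique up to a constant left factor (see \cite{M}). So each continuous symmetric $A$ satisfying the two equations determines $f$ up to congruence. By \eqref{eq:frame}, $f$ is $C^{k+2}$ if and only if $A$ is $C^k$. Reversing $\nu$ changes the sign of $A$.

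The Codazzi equation says that $A=dW$ for a $C^1$ map $W:\HH^n\to\LL^{n+1}$. We call $u(z)=\inner W{(1,z)}$ the \emph{potential}. Since $\inner{dW}X=0$, we have
\begin{equation}\label{eq:potential}
W=(z\cdot\nabla u-u,\ \nabla u),\qquad D^2u=\rho\,h.
\end{equation}
Conversely, \eqref{eq:potential} defines a closed symmetric $A=dW$ for any $C^2$ function $u$. This gives the following form of the reduction in \cite{HZ}.

\begin{lemma}\label{lem:potential}
Congruence classes of $C^{k+2}$ isometric immersions with a chosen unit normal correspond bijectively to functions $u\in C^{k+2}(\B^n)$ with $\rank D^2u\le1$, modulo affine functions.
\end{lemma}

\subsection{The bending measure}

The next lemma is essentially classical (cf.\ \cite{HN,F} and \cite[Lemma 3.3]{H}). We give a proof valid in class $C^2$.

\begin{lemma}\label{lem:leaf}
Let $L$ be the hyperplane tangent to $\ker A$ at a non-umbilic point. Then $H\neq0$ and $\ker A=TL$ everywhere on $L$; we call $L$ a \emph{non-umbilic leaf}. The non-umbilic leaves near $L$ form a regular $C^1$ curve $L_{e(\theta)}$, which is $C^2$ if $f$ is $C^3$. The parameter can be chosen so that $dW=e\,d\theta$, and then
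\begin{equation}\label{eq:massey}
\frac1{nH}=-\inner X{e'(\theta)}\qquad(X\in L_{e(\theta)}).
\end{equation}
In particular, $e'$ is timelike or null.
\end{lemma}

\begin{proof}
Rotate the coordinates so that $u_{xx}\ne0$ at the given point, and use $q=u_x$ and $y$ as local $C^1$ coordinates. The rank condition gives $\nabla u=(q,b(q))$. The function $\ell=z\cdot\nabla u-u$ satisfies $d\ell=(x+y\cdot b'(q))\,dq$. Hence it also depends only on $q$, and
\[
x=\ell'(q)-y\cdot b'(q).
\]
The left side is $C^1$ in $(q,y)$. So $\ell'$ and $b'$ are $C^1$ (they are $C^2$ if $u$ is $C^3$), and $1/u_{xx}=\ell''-y\cdot b''$. Thus the level sets of $W$ are locally pieces of hyperplanes, these hyperplanes form a regular curve, and $1/u_{xx}$ is affine on each piece.

Let $L'\subset L$ be the set where $H\ne0$ and $\ker A=TL$. On $L'$ we have $u_{xx}\neq0$, because $\partial_x$ is transversal to $L$. By the above, $L'$ is open in $L$, and $1/u_{xx}$ is affine, hence bounded, on each component. So each component is also closed in $L$, and $L'=L$.

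Finally, $dW=nH\inner e{dX}e$. This defines $\theta$, with $d\theta=nH\inner e{dX}$. Differentiating $\inner X{e(\theta(X))}=0$ gives \eqref{eq:massey}. A spacelike vector in $e^\perp$ is orthogonal to some point of $L_e$, so $e'$ is not spacelike.
\end{proof}

The non-umbilic leaves are pairwise disjoint and form countably many arcs in $\Pi$. The \emph{bending measure} $\mu_f$ is the measure $\sgn(H)\,|d\theta|$ on these arcs. For a unit speed geodesic $\gamma(t)$,
\begin{equation}\label{eq:density}
(\mu_f)_\gamma=nH\,|\inner e{\gamma'}|\,dt,
\end{equation}
where the density is zero at umbilic points. All hyperplanes near a given one cross a fixed compact segment, so $\mu_f$ is locally finite. Hence it is a measured lamination without atoms.

For any measured lamination $\mu$ without atoms and a base point $o$, set
\begin{equation}\label{eq:Wmu}
W_\mu(X)=\frac12\int_\Pi\bigl(\sgn\inner Xe-\sgn\inner oe\bigr)\,e\,d\mu,\qquad u_\mu(z)=\inner{W_\mu}{(1,z)}.
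\end{equation}
The integrand does not depend on the sign of $e$, and vanishes unless $L_e$ meets the segment $oX$. Changing $o$ adds a constant to $W_\mu$. Integrating $dW=A$ along $oX$ and using \eqref{eq:density}, we see that \emph{the potential of $f$ equals $u_{\mu_f}$ up to an affine function}.

\section{A Representation Formula by Measured Laminations}\label{sec:rep}

In this section we prove Theorem~\ref{thm:rep}. We first put a lamination in a local normal form. We then prove a regularity theorem for this normal form (Proposition~\ref{prop:lines}), which is the main step.

\subsection{Strips}

\begin{definition}
A \emph{strip} consists of a bounded open interval $I$, a bounded open neighborhood $Y$ of $0\in\R^{n-1}$, and a Lipschitz map $p:I\to\R^{n-1}$ with the following property. For some constants $0<c<C$ and all $y\in Y$, the function $\tau_y(s)=s+p(s)\cdot y$ satisfies $c\le\tau_y'\le C$ almost everywhere.
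\end{definition}

The map $(s,y)\mapsto(\tau_y(s),y)$ is then bi-Lipschitz from $I\times Y$ onto an open set $\Omega$. We write $s(z)$ for the first component of its inverse, and say that $z$ lies \emph{over} $s(z)$. Fix $s_*\in I$. For a continuous function $\lambda$ on $I$, define a $C^1$ function on $\Omega$ by
\begin{equation}\label{eq:ulambda}
u_\lambda(z)=\int_{s_*}^{s(z)}(x-\tau_y(t))\lambda(t)\,dt,\qquad
\nabla u_\lambda(z)=\int_{s_*}^{s(z)}(1,-p(t))\lambda(t)\,dt .
\end{equation}
For fixed $y$, the second derivative of $u_\lambda(\cdot,y)$ is the measure $(\tau_y)_*(\lambda\,ds)$.

\begin{lemma}\label{lem:strip}
Let $\mu$ be a measured lamination without atoms, $L_0$ a leaf, and $K\subset L_0$ a compact set. Suppose that the $x$-axis $\gamma$ crosses $L_0$ transversally at the origin. Then there is a strip with $K\cup\{0\}\subset\Omega\subset\B^n$ such that every leaf meeting $\Omega$ has the form $x=\tau_y(s)$ with $s\in I$. Up to an affine function, $u_\mu$ is given on $\Omega$ by \eqref{eq:ulambda} with $\lambda\,dt$ replaced by $d\mu_\gamma/N$.
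\end{lemma}

\begin{proof}
Choose a convex $Y$ and $\vartheta>1$ such that the graph of $L_0$ over $Y$ contains $K$, and its graph over $\vartheta\overline Y$ lies in $\B^n$. For small $\delta$, the leaves through the points $(s,0)$ with $|s|\le\delta$ are graphs $x=s+p(s)\cdot y$, whose parts over $\vartheta Y$ lie in $\B^n$. Here $s$ ranges over a compact set $S$. Since the leaves are disjoint,
\[
s'-s+(p(s')-p(s))\cdot y>0\qquad(s<s',\ y\in\vartheta Y).
\]
Extend $p$ affinely over the gaps of $S$, and by constants beyond its extreme points. The inequality persists. It shows that $p$ is Lipschitz and, applied to $\vartheta y$, that $\tau_y'\ge1-1/\vartheta$ for $y\in Y$.

If $I\ni0$ is small enough, then $\Omega\subset\B^n$, and each leaf meeting $\Omega$ is close to $L_0$ and so is one of these graphs. The leaves separating $0$ from $z\in\Omega$ are those with parameter between $0$ and $s(z)$. The last assertion now follows from \eqref{eq:normal} and \eqref{eq:Wmu}.
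\end{proof}

\subsection{Regularity across umbilic points}

We shall use the following consequence of the mean value theorem.

\begin{lemma}\label{lem:glue}
Let $g$ be a continuous function which vanishes on a closed set $E$ and is $C^1$ outside $E$. If $dg$ tends to zero at every point of $\partial E$, then $g$ is $C^1$ and $dg=0$ on $E$.
\end{lemma}

\begin{proposition}\label{prop:lines}
Suppose that for each $y\in Y$ the measure $(\tau_y)_*(\lambda\,ds)$ has a density $F(\cdot,y)$ of class $C^k$. Then $u_\lambda\in C^{k+2}(\Omega)$.

If $\lambda$ is $k$-flat at $s_0$, then $D^2u_\lambda$ is $k$-flat over $s_0$. Otherwise $p$ is $C^1$ near $s_0$, and it is $C^k$ there when $k=\infty$ or $\omega$.
\end{proposition}

\begin{proof}
Write $u=u_\lambda$, and let $\Lambda$ be the primitive of $\lambda$ with $\Lambda(s_*)=0$. Note that $\lambda=F(\cdot,0)$ is $C^k$. We have
\begin{equation}\label{eq:compare}
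u_x(\tau_y(s),y)=\Lambda(s),\qquad c\,|F(\tau_y(s),y)|\le|\lambda(s)|\le C\,|F(\tau_y(s),y)|,
\end{equation}
because $F(\tau_y(s),y)\tau_y'(s)=\lambda(s)$ almost everywhere. Assume first that $k$ is finite, and put $I^\circ=\{\lambda\ne0\}$.

\claim{1}{The map $p$ is $C^{k+1}$ on $I^\circ$, and $u$ is $C^{k+2}$ over $I^\circ$. With $J=1+p'(s)\cdot y$, we have there
\begin{equation}\label{eq:P}
\partial_x^jF(\tau_y(s),y)=\frac{P_j(s,y)}{J^{2j+1}}\qquad(0\le j\le k),
\end{equation}
where $P_j(s,\cdot)$ is a polynomial of degree at most $j$. Each derivative of $u$ of order $2,\dots,k+2$ at $(\tau_y(s),y)$ is a linear combination of the coefficients of $P_0(s,\cdot),\dots,P_k(s,\cdot)$. The weights are universal polynomials in $y$, $p(s)$, $p'(s)$ and $1/J$.}

By \eqref{eq:compare}, $u_x(\cdot,y)$ is a local $C^{k+1}$ diffeomorphism at $\tau_y(s)$ for $s\in I^\circ$, and $\tau_y=u_x(\cdot,y)^{-1}\circ\Lambda$. So every $\tau_y$, and hence $p$, is $C^{k+1}$ on $I^\circ$. Then $s(z)$ is $C^{k+1}$, and so is $\nabla u$ by \eqref{eq:ulambda}. Since $\partial_x=J^{-1}\partial_s$ for fixed $y$, formula \eqref{eq:P} holds with
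\[
P_0=\lambda,\qquad P_{j+1}=J\,\partial_sP_j-(2j+1)(p''\cdot y)P_j .
\]
Now fix $s$. The constant vector fields $T_i=\partial_{y_i}+p_i(s)\partial_x$ are tangent to the leaf over $s$. On this leaf $u$ is affine, $u_x$ is constant, and
\[
T^\alpha\partial_x^{j+2}u=\partial_y^\alpha\bigl(P_j/J^{2j+1}\bigr)\qquad(|\alpha|+j\le k).
\]
Substituting $\partial_{y_i}=T_i-p_i(s)\partial_x$ proves the claim.

\smallskip
The degree bound has the following consequence. If $P_j(s,y)$ converges for each $y\in Y$ as $s\to s_0$, then its coefficients converge, by polynomial interpolation.

\claim{2}{If $\lambda$ has a zero of order $d$ at $s_0$, where $1\le d\le k$, then $p$ is $C^1$ near $s_0$ and $u$ is $C^{k+2}$ near the leaf over $s_0$.}

Fix $y$ and put $x_0=\tau_y(s_0)$. By \eqref{eq:compare} and Taylor's formula, $\lambda(s)\sim a(s-s_0)^d$ and $F(x,y)\sim b(x-x_0)^d$, with $a/b>0$. Integrating, we get $a(s-s_0)^{d+1}\sim b(\tau_y(s)-x_0)^{d+1}$. Hence $(\tau_y(s)-x_0)/(s-s_0)$ tends to $(a/b)^{1/(d+1)}$, and $J=\lambda/F$ has the same limit. Since $y$ is arbitrary, $p'(s)$ has a limit as $s\to s_0$.

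By \eqref{eq:P}, each $P_j(s,y)$ has a limit too. By Claim 1, the derivatives of $u$ of order at most $k+2$ extend continuously across the hyperplane over $s_0$. This proves the claim.

\claim{3}{Let $Z$ be the closed set where $\lambda$ is $k$-flat. Then $u\in C^{k+2}(\Omega)$, and $D^2u$ is $k$-flat over $Z$.}

Let $s_0\in Z$. By \eqref{eq:compare}, $F(\cdot,y)$ is $k$-flat at $\tau_y(s_0)$. Since $c\le J\le C$, formula \eqref{eq:P} gives $P_j(s,y)\to0$ as $s\to s_0$ in $I^\circ$. By Claim 1, the derivatives of $u$ of order $2,\dots,k+2$ tend to zero uniformly in $y$. They do so also as $s\to s_0$ in $I\setminus Z$, by Claim 2 and the density of $I^\circ$ in $I\setminus Z$.

Moreover, $\lambda(s_0)=0$ and $s(z)$ is Lipschitz. So by \eqref{eq:ulambda}, $\nabla u$ is differentiable over $s_0$ with zero differential. Thus $D^2u$ exists everywhere, is continuous, and vanishes over $Z$. Applying Lemma~\ref{lem:glue} $k$ times proves the claim.

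\smallskip
This settles finite $k$, and the regularity of $u$ for $k=\infty$ follows. In that case $\lambda p=-\partial_x\nabla_yu(\cdot,0)$ is smooth. So the bounded quotient $p=(\lambda p)/\lambda$ is smooth wherever $\lambda$ is not $\infty$-flat.

Finally, let $k=\omega$. We may assume $\lambda\not\equiv0$. Let $d\ge0$ be the order of $\lambda$ at $s_0$. By \eqref{eq:compare}, we can write
\[
\Lambda(s)-\Lambda(s_0)=\pm\phi(s)^{d+1},\qquad u_x(x,y)-\Lambda(s_0)=\pm\psi(x)^{d+1},
\]
with the same sign. Here $\phi$ and $\psi$ are increasing analytic local diffeomorphisms vanishing at $s_0$ and $\tau_y(s_0)$, respectively. Since $\tau_y$ is increasing, $\tau_y=\psi^{-1}\circ\phi$. So $p$ is analytic, and hence so is $u$.
\end{proof}

The factor $1/N$ in Lemma~\ref{lem:strip} depends on $p$, so it is in general only Lipschitz. The next lemma shows that this does no harm.

\begin{lemma}\label{lem:mult}
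Suppose $u_\lambda\in C^{k+2}(\Omega)$. Let $\varphi$ be a smooth function on $I\times\R^{n-1}$, analytic if $k=\omega$, and put $\tilde\lambda(s)=\varphi(s,p(s))\lambda(s)$. Then $u_{\tilde\lambda}\in C^{k+2}(\Omega)$.
\end{lemma}

\begin{proof}
If $k=\omega$, then $\lambda\equiv0$ or $p$ is analytic, and the assertion is clear. So it suffices to treat finite $k$. Put $F=\partial_x^2u_\lambda$. For a test function $\chi$ we have
\[
\int\chi(x)F(x,y)\,dx=\int\chi(s+p(s)\cdot y)\lambda(s)\,ds.
\]
Differentiate in $y$, then fix $y$ and put $\tilde p(x)=p(s(x,y))$. As distributions in $x$,
\begin{equation}\label{eq:moment}
\partial_x^{|\beta|}\bigl(\tilde p^{\,\beta}F\bigr)=(-1)^{|\beta|}\partial_y^\beta F\qquad(|\beta|\le k).
\end{equation}
The right side is $C^{k-|\beta|}$. So $\tilde p^{\,\beta}F(\cdot,y)$ is $C^k$ for $|\beta|\le k$.

The density of $(\tau_y)_*(\tilde\lambda\,ds)$ is $g(x)=\psi(x,\tilde p(x))F(x,y)$, where $\psi(x,q)=\varphi(x-q\cdot y,q)$. Define $G(x_0,x)$ by replacing $\psi(x,\cdot)$ in this expression with its Taylor polynomial of degree $k$ at $\tilde p(x_0)$. Then $G(x_0,\cdot)$ is $C^k$ near $x_0$, and depends continuously on $x_0$ in $C^k$. Since $\tilde p$ is Lipschitz,
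\[
g(x)=G(x_0,x)+O(|x-x_0|^{k+1})
\]
locally uniformly. Hence the $k$-th difference quotients of $g$ converge locally uniformly to the continuous function $x_0\mapsto\partial_x^kG(x_0,x)|_{x=x_0}$. This function is therefore the $k$-th distributional derivative of $g$, so $g\in C^k$. Now apply Proposition~\ref{prop:lines}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:rep}}

By Lemma~\ref{lem:potential} and the statement following \eqref{eq:Wmu}, the theorem is a consequence of the next proposition. Note that a measured lamination of class $C^k$ has no atoms.

\begin{proposition}\label{prop:rep}
A measured lamination $\mu$ without atoms is of class $C^k$ if and only if $u_\mu\in C^{k+2}(\B^n)$. In that case $\rank D^2u_\mu\le1$, and the immersion with potential $u_\mu$ has bending measure $\mu$. If moreover $k\le\infty$ and $\varphi\in C^\infty(\Pi)$, then $\varphi\mu$ is of class $C^k$.
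\end{proposition}

\begin{proof}
Near a point lying on no leaf, $u_\mu$ is affine and all $\mu_\gamma$ vanish. The function $u_\mu/\rho=\inner{W_\mu}X$ does not depend on the choice of Klein coordinates. So it suffices to work in the strips of Lemma~\ref{lem:strip}.

Suppose that $\mu$ is of class $C^k$, and write $\mu_\gamma=m(s)\,ds$ on the $x$-axis. Each segment $y=\text{const}$ of $\Omega$ is part of a geodesic, and $\mu$ induces on it the measure $(\tau_y)_*(m\,ds)$. Proposition~\ref{prop:lines} gives $u_m\in C^{k+2}$. Lemma~\ref{lem:mult} then gives $u_{m/N}\in C^{k+2}$, and $u_{m/N}$ is $u_\mu$ up to an affine function.

Conversely, suppose $u_\mu\in C^{k+2}$. Any geodesic crossing a leaf transversally can be taken as the $x$-axis $\gamma$. Then $\mu_\gamma/N$ has the continuous density $\lambda=\partial_x^2u_\mu(\cdot,0)$. By Lemma~\ref{lem:mult}, $u_{N\lambda}\in C^{k+2}$. Hence the density $m=N\lambda$ of $\mu_\gamma$ is $C^k$.

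By \eqref{eq:ulambda}, $D^2u_\mu$ equals $(\lambda/J)(1,-p)\otimes(1,-p)$ over $\{\lambda\ne0\}$, and vanishes elsewhere. So its rank is at most one, and the non-umbilic leaves are those with $m\ne0$. Since $dW=e\,m\,ds$ along the axis, the bending measure is $\mu$. The last assertion follows by applying Lemma~\ref{lem:mult} to $\varphi$ in each strip.
\end{proof}

The immersion can be written down as follows. Let $\gamma$ be a unit speed geodesic from $o$, with $\mu_\gamma=m(t)\,dt$ (put $m=0$ if $\gamma$ lies in a leaf). Where $m(t)\neq0$, let $e(t)$ be the normal of the leaf through $\gamma(t)$ with $\inner e{\gamma'}>0$. By \eqref{eq:frame} and \eqref{eq:density},
\begin{equation}\label{eq:ode}
f(\gamma(t))=\Phi(t)\gamma(t),\qquad \Phi'=m\,\Phi R_{e},\quad\Phi(0)=\mathrm{id}.
\end{equation}

\subsection{A criterion on a single transversal}

\begin{proposition}\label{prop:moment}
The function $u_\lambda$ is $C^\infty$ on $\Omega$ if and only if $\lambda p^\beta\in C^\infty(I)$ for all multi-indices $\beta$. In that case, for $r\ge2$,
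\begin{equation}\label{eq:estimate}
|D^ru_\lambda(z)|\le C_r\max_{i,|\beta|\le2r}\bigl|(\lambda p^\beta)^{(i)}(s(z))\bigr|,
\end{equation}
where $C_r$ depends only on $r$ and the strip.
\end{proposition}

\begin{proof}
Necessity is \eqref{eq:moment} at $y=0$. Conversely, let $Z$ be the set where $\lambda$ is $\infty$-flat. Outside $Z$, $p=(\lambda p)/\lambda$ is smooth. So $u_\lambda$ is smooth over $I\setminus Z$, and Claim 1 and \eqref{eq:moment} hold there.

The coefficients of $P_j(s,\cdot)$ are given by the $y$-derivatives at $y=0$, of order at most $j$, of $J^{2j+1}(\partial_x^jF)(\tau_y(s),y)$. They are therefore bounded linear combinations of the quantities
\[
\partial_x^i\partial_y^\beta F(s,0)=(-1)^{|\beta|}(\lambda p^\beta)^{(i+|\beta|)}(s),\qquad i+|\beta|\le2j.
\]
This proves \eqref{eq:estimate} over $I\setminus Z$. Each $\lambda p^\beta$ is $O(|\lambda|)$, hence $\infty$-flat on $Z$. We conclude as in Claim 3.
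\end{proof}

The strips of Lemma~\ref{lem:strip} exhaust the leaf $L_0$. So, by Lemma~\ref{lem:mult} and Proposition~\ref{prop:rep}, \emph{$\mu$ is of class $C^\infty$ if and only if each leaf is crossed by one segment on which all the functions $mp^\beta$ are smooth}. No finite number of these conditions suffices, as the following example shows.

\begin{example}
Let $n=2$ and fix $d\ge0$. Take $\chi\in C_c^\infty(-1,1)$ equal to $1$ near $0$. For $j\ge2$ put
\[
\chi_j=\chi(2^{j+3}(s-2^{-j})),\qquad \eta_j=2^{-j^2},\qquad Q_j=(s-2^{-j})^2+\eta_j^2,
\]
and set $m=\sum\eta_j\chi_jQ_j^d$ and $p=\varepsilon\sum\chi_j\eta_j^3/Q_j$. For small $\varepsilon$ the Lipschitz constant of $p$ is less than $1$, so the lines $x=s+p(s)y$ foliate $\B^2$. The functions $m,mp,\dots,mp^d$ are smooth. However, the $2l$-th derivative of $mp^{d+1}$ at $2^{-j}$ is $\pm(2l)!\,\varepsilon^{d+1}\eta_j^{3d+2-2l}$, which is unbounded in $j$ when $2l>3d+2$.
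\end{example}

\section{Immersions Generated by a Single Curve}\label{sec:curve}

In this section we first describe the immersions whose mean curvature has no $\infty$-flat point, and then prove Theorem~\ref{thm:ruled}.

\subsection{Causal curves in de Sitter space}

Since $|A|=n|H|$, the tensor $h$ and the function $H$ have the same $k$-flat points. Proposition~\ref{prop:lines}, applied in a strip, gives the following.

\begin{lemma}\label{lem:nonflat}
Let $f$ be $C^{k+2}$, and suppose that $H$ is not $k$-flat at $X$. Then a neighborhood of $X$ is foliated by leaves of $\mu_f$, all non-umbilic except possibly the one through $X$. They form a regular $C^1$ arc in $\Pi$, which is $C^k$ if $k=\infty$ or $\omega$.
\end{lemma}

A regular curve $e:\R\to\dS$ will be called \emph{sweeping} if it is proper and $e'$ is future-pointing timelike or null. The next statement extends the construction of Ferus \cite{F} across umbilic points of finite order.

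\begin{proposition}\label{prop:curve}
Let $k=\infty$ or $\omega$. The $C^k$ isometric immersions for which $H$ has no $\infty$-flat point are exactly those with bending measure $m(s)\,ds$ on the leaves $L_{e(s)}$. Here $e$ is any sweeping $C^k$ curve, and $m$ is any $C^k$ function without $\infty$-flat points. On $L_{e(s)}$ we have $nH=-m(s)/\inner X{e'(s)}$.
\end{proposition}

\begin{proof}
Let $e$ be sweeping. For each $X$, the function $\inner X{e(s)}$ has negative derivative, and it is unbounded at both ends by properness. So it has a unique zero $s(X)$, which is $C^k$ and satisfies $ds=-\inner e{dX}/\inner X{e'}$. The form $A=m\,e\,ds$ is closed, symmetric and of rank at most one. It defines the required immersion.

Conversely, by Lemma~\ref{lem:nonflat} the leaves foliate $\HH^n$ and form a closed connected one-dimensional $C^k$ submanifold of $\Pi$. Lift its universal covering to a curve $e:\R\to\dS$. By Lemma~\ref{lem:leaf} and continuity, $e'$ is nowhere spacelike, and we may assume that it is future-pointing. Then $\inner X{e(s)}$ is strictly monotone, so $e$ is not periodic. Hence the submanifold is a properly embedded line. Finally, $m=-nH\inner X{e'}$ is $C^k$ and has no $\infty$-flat point.
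\end{proof}

In particular, every real-analytic isometric immersion is ruled. For $n=2$, the curve $s\mapsto f(L_{e(s)})$ is the null-causal curve of \cite[Proposition 3.6]{H}.

\subsection{Proof of Theorem \ref{thm:ruled}}

We begin with two observations.

First, let $\varphi\in C_c^\infty(\Pi)$ equal $1$ on all hyperplanes meeting a given ball. By Proposition~\ref{prop:rep}, $\varphi\mu_f$ is the bending measure of a smooth immersion, which can be taken equal to $f$ on the ball. So $f$ is a limit of immersions with compact laminations, whose non-umbilic leaves are non-umbilic leaves of $f$.

Second, suppose that $L$ is a leaf of a compact lamination at maximal, positive distance from a point $o$. Then all other leaves lie on the same side of $L$ as $o$.

\medskip\noindent{\bf (i)$\Rightarrow$(ii).}
The second fundamental form vanishes on each ruling, so every non-umbilic leaf is a ruling. The rulings cover $\HH^n$ and are disjoint, so they form a lamination. Suppose that $L_1,L_2,L_3$ is a tripod, and take $X_i\in L_i$.

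For $X$ in the open segment $X_1X_2$, the ruling through $X$ is none of the $L_i$, and it separates $X_1$ from $X_2$. Thus $X_3$ lies strictly on the side of $X_1$ or on that of $X_2$. By continuity, the side does not depend on $X$. But it is the side of $X_2$ when $X$ is near $X_1$, and the side of $X_1$ when $X$ is near $X_2$. This is a contradiction.

\medskip\noindent{\bf (iii)$\Rightarrow$(i).}
Let $f_i\to f$ with $f_i$ analytic, hence ruled. After passing to a subsequence, the rulings of $f_i$ through each point of a countable dense set converge. The limits are disjoint or equal, and $h$ vanishes on each of them. Their closure in $\Pi$ is a ruling of $f$.

\medskip\noindent{\bf (ii)$\Rightarrow$(iii).}
We modify the data along a transversal, as is done for flat Sobolev immersions in \cite{P,Ho}. By \eqref{eq:frame}, it suffices to approximate the potential. By the first observation, we may assume that $\supp\mu_f$ is compact and non-empty. Non-separation is an open condition, so among any three of its leaves one separates the other two.

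Let $L_1$ be a leaf farthest from $o$, let $a\in L_1$, and let $L_2$ be a leaf farthest from $a$. By the second observation, neither $L_1$ nor $L_2$ separates two leaves. So every other leaf separates $L_1$ from $L_2$, and a geodesic from $a$ to $L_2$ crosses all leaves. Take it as the $x$-axis.

The leaves are then $x=s+p(s)\cdot y$, with $s$ in a compact set $S\subset(-1,1)$. Extend $p$ to a bounded Lipschitz map on $\R$ as in Lemma~\ref{lem:strip}. The resulting hyperplanes are disjoint in $\B^n$ and fill it, so $1+p'(s)\cdot y\ge0$ whenever $(\tau_y(s),y)\in\B^n$ and $p'(s)$ exists. For $s$ in the convex hull of $S$ we may replace $y$ by $\vartheta y$ as in that lemma, and elsewhere $p'=0$. Hence for each $r<1$ there is $c>0$ with
\begin{equation}\label{eq:strict}
1+p'(s)\cdot y\ge c\quad\text{for almost all $s$ and all $y$ with }|(\tau_y(s),y)|\le r.
\end{equation}
The ball is covered by strips for $p$. The potential is $u_\lambda$, where $\lambda$ is supported in $S$, and all $\lambda p^\beta$ are smooth by Proposition~\ref{prop:moment}.

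Let $Z$ be the set where $\lambda$ is $\infty$-flat. Choose smooth functions $\chi_\varepsilon$ which vanish near $Z$, equal $1$ at distance at least $\varepsilon$ from $Z$, and satisfy $\chi_\varepsilon^{(i)}=O(\varepsilon^{-i})$. Since $\lambda p^\beta$ is $\infty$-flat on $Z$, we have $(1-\chi_\varepsilon)\lambda p^\beta\to0$ in $C^\infty$. By \eqref{eq:estimate}, $u_{\chi_\varepsilon\lambda}\to u_\lambda$ in $C^\infty_{\loc}$. As $p$ is smooth outside $Z$, we may therefore assume that $p$ is smooth near $\supp\lambda$.

Fix $r<1$ and mollify $p$. The mollifications converge to $p$ uniformly, and in $C^\infty$ near $\supp\lambda$. By \eqref{eq:strict} for a slightly larger radius, they eventually satisfy \eqref{eq:strict} for $r$ with a fixed $c>0$. Next convolve $\lambda$ and the mollified $p$ with a narrow Gaussian. This changes them arbitrarily little in each uniform $C^j$ norm. It gives analytic $\tilde\lambda$ and $\tilde p$ which still satisfy \eqref{eq:strict}, with $c/2$ in place of $c$.

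For $|z|\le r$, the equation $x=s+\tilde p(s)\cdot y$ has exactly one solution, because $\tilde p$ is bounded and the $s$-derivative is positive at every solution. So \eqref{eq:ulambda} defines an analytic function $\tilde u$ on $|z|<r$, with $\rank D^2\tilde u\le1$. By the implicit function theorem, $\tilde u$ can be made arbitrarily $C^\infty$-close to $u_\lambda$ there. Now $\tilde u(rz)$ is the potential of an analytic immersion of all of $\HH^n$, and $u_\lambda(rz)\to u_\lambda(z)$ in $C^\infty_{\loc}$ as $r\to1$. This proves (iii).

\medskip\noindent{\bf Nowhere density.}
The set is closed by (iii). Given $f$ and a ball, replace $\mu_f$ by $\varphi\mu_f$ as in the first observation. By the second, some open half-space is disjoint from the ball and from all leaves. Choose three disjoint closed half-spaces in it. In each of them, put a non-zero smooth compactly supported density on the hyperplanes orthogonal to a fixed geodesic perpendicular to its boundary. Adding these three measures to $\varphi\mu_f$ gives a measured lamination of class $C^\infty$. The corresponding immersion has a tripod, and can be taken equal to $f$ on the ball. \qed

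\section{Ideal Cones and Immersions of Exponential Type}\label{sec:exp}

In this section we prove Theorems~\ref{thm:exp} and \ref{thm:high}. We first decide when the vertex of a leaf is locally constant, and then show that this property gives the decomposition into ideal cones.

\subsection{Vertices}

Consider a non-umbilic leaf and formula \eqref{eq:massey}. If $e'$ is timelike, then $H$ is bounded on the leaf. If $e'$ is null, then $H$ grows like $e^t$ along the geodesics tending to the ideal point $[e']$, which we call the \emph{vertex} of the leaf. Hence $f$ is of exponential type if and only if $H\not\equiv0$ and all the arcs of non-umbilic leaves are null curves. For $n=2$ this agrees with \cite[Definition 4.5]{H}.

Take the upper half-space model, with metric $(|dw|^2+dr^2)/r^2$. A unit speed plane curve $\sigma$ with curvature $\kappa$ gives the isometric immersion
\begin{equation}\label{eq:cone}
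(w,r)\longmapsto(\sigma(w_1),w_2,\dots,w_{n-1},r),\qquad h=\frac{\kappa(w_1)}r\,dw_1^2 .
\end{equation}
An \emph{ideal cone with vertex $v$} is an immersion of this form in coordinates in which $v=\infty$. It is $C^{k+2}$ if and only if $\kappa$ is $C^k$. Since $nH=\kappa r$, all its non-umbilic leaves have vertex $v$.

\begin{lemma}\label{lem:vertex}
Let $f$ be of exponential type. If $n=2$, the vertex is locally constant on the non-umbilic set. If $n\ge3$ and $f$ is $C^3$, this holds if and only if \eqref{eq:B} does.
\end{lemma}

\begin{proof}
The Lorentz surface $\boldsymbol S^2_1$ has two null line fields, whose integral curves are straight lines. A regular $C^1$ null curve is tangent to the same field throughout. So $[e']$ is constant along it.

Let $n\ge3$ and put $\psi=1/(nH)=-\inner X{e'(\theta)}$. Since $\grad\theta=e/\psi$ and $e'$ is null,
\[
|\grad\psi|^2=\psi^2+\inner X{e''}^2/\psi^2 .
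\]
So \eqref{eq:B} says that $\inner X{e''}$ is bounded on the level sets of $\inner X{e'}$ in $L_e$.

Differentiating $\inner e{e'}=\inner{e'}{e'}=0$ shows that $e''$ is orthogonal to $e$ and $e'$. Thus $e''$ is a multiple of $e'$ or is spacelike. In the first case, $\inner X{e''}$ is constant on each level set. In the second, take $X\in L_e$ and put
\[
\eta=e''-\frac{\inner X{e''}}{\inner X{e'}}e',\qquad X_t=X+t\eta-\frac{t^2\inner\eta\eta}{2\inner X{e'}}e' .
\]
The curve $X_t$ lies in a level set, and $\inner{X_t}{e''}=\inner X{e''}+t\inner{e''}{e''}$ is unbounded. Therefore \eqref{eq:B} holds if and only if $e''$ is everywhere a multiple of $e'$, that is, $[e']$ is locally constant.
\end{proof}

\begin{proposition}\label{prop:sum}
Let $n\ge2$ and $0\le k\le\infty$. The sums $\sum h_v$ satisfying {\rm(a)--(c)} are exactly the second fundamental forms of the $C^{k+2}$ immersions of exponential type with locally constant vertex. The decomposition is unique. If the points where $H$ is not $k$-flat form a connected set, there is only one term.
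\end{proposition}

\begin{proof}
Let $f$ be such an immersion, and let $U_v$ be the union of the non-umbilic leaves with vertex $v$. These sets are open and disjoint, so $V=\{v\mid U_v\neq\emptyset\}$ is countable. Let $E$ be the closed set where $h$ is $k$-flat.

Along the $C^1$ arc of Lemma~\ref{lem:nonflat}, the point $[e']$ is continuous. It is locally constant away from one leaf, so it is constant. Hence \emph{every point outside $E$ has a neighborhood meeting exactly one $U_v$}. This proves the last assertion.

Define $h_v=h$ on $U_v$, and $h_v=0$ elsewhere. Near each point outside $E$, $h_v$ equals $h$ or $0$. So $h_v$ is $C^k$, by repeated use of Lemma~\ref{lem:glue}. In a half-space model with $v=\infty$, the leaves in $U_v$ are disjoint vertical hyperplanes. We may therefore assume that they are of the form $w_1=\text{const}$. By \eqref{eq:massey}, $H/r$ is constant on each of them. So $h_v$ has the form \eqref{eq:cone}, and (a) and (b) hold.

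Suppose that (c) fails. Then there are a finite $j\le k$, a number $\varepsilon>0$, distinct $v_i\in V$, and a bounded sequence $X_i$ with $|\nabla^jh_{v_i}(X_i)|>\varepsilon$. By continuity we may take $X_i\in U_{v_i}$, where $h_{v_i}=h$. A limit point of $X_i$ then lies outside $E$, and each of its neighborhoods meets infinitely many $U_v$. This is a contradiction.

Conversely, let $\{h_v\}$ satisfy (a)--(c). For fixed $j$, the open sets $\{\nabla^jh_v\ne0\}$ lie in the closures of the disjoint open sets $\{h_v\neq0\}$, so they are disjoint too. Hence (c) implies that $\sum h_v$ converges in $C^k_{\loc}$. The sum satisfies the Codazzi equation and has rank at most one, so it defines a $C^{k+2}$ immersion. For this immersion $\{h_v\neq0\}=U_v$. So it is of exponential type with locally constant vertex, and the decomposition is unique.
\end{proof}

\subsection{Proof of Theorem \ref{thm:exp}}

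By Lemma~\ref{lem:vertex} and Proposition~\ref{prop:sum}, it remains to determine the sets $V$.

Let $v\in V$. Some open arc of $\partial\HH^2\setminus\{v\}$ consists of endpoints of leaves in $U_v$. A geodesic issuing from a point of this arc either ends at $v$ or crosses one of these leaves. A vertex is an endpoint of infinitely many non-umbilic leaves, and distinct leaves do not cross. So the arc contains no point of $V$, and $V$ is not dense.

Conversely, let $V=\{v_1,v_2,\dots\}$ be countable and not dense. In a suitable half-plane model, $V\subset(-2,-1)$. Put
\[
a_j=\sum_{v_i>v_j}2^{-i},\qquad I_j=(a_j,\,a_j+2^{-j}).
\]
If $v_j<v_l$, then $I_l$ lies to the left of $I_j$. So the geodesics from $v_j$ to $I_j$ are disjoint from those from $v_l$ to $I_l$. Choose a smooth ideal cone with vertex $v_j$, not totally geodesic, whose non-umbilic leaves end in $I_j$. Scale its second fundamental form to have $C^j$ norm at most $1/j$ on the ball of radius $j$ about $o$. This family satisfies (a)--(c). \qed

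\medskip
Condition (c) can be made explicit. For each $v$, normalize the half-plane coordinates by $v=\infty$ and $o=(0,1)$. These coordinate systems differ by rotations about $o$. So (c) says that the curvatures $\kappa_v$ of the plane curves in \eqref{eq:cone} tend to zero in $C^k_{\loc}(\R)$.

\subsection{Proof of Theorem \ref{thm:high}}

Part (1) follows from Lemma~\ref{lem:vertex} and Proposition~\ref{prop:sum}, since a non-zero analytic $H$ has no $\infty$-flat point.

For (2), apply Proposition~\ref{prop:curve}. The non-umbilic leaves are dense in the curve $e$, so $f$ is of exponential type if and only if $e$ is null. By Proposition~\ref{prop:sum}, $f$ is then an ideal cone if and only if $[e']$ is constant, that is, $e$ is a straight line. Finally, for $n\ge3$ consider
\[
e(s)=\tfrac1{\sqrt2}(\sinh s,\cosh s,\cos s,\sin s,0,\dots,0).
\]
This is a proper null curve in $\dS$ with future-pointing tangent, and it is not a line. With $m\equiv1$ it gives an umbilic-free analytic immersion of exponential type which is not an ideal cone. \qed

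\medskip
The last example has a closed form. Write $e(s)=\exp(sM)e(0)$, where $M\in\mathfrak{so}(n+1,1)$ and $M\nn=0$. Solving \eqref{eq:frame} gives
\[
f(X)=\exp\bigl(s(M+R_{e(0)})\bigr)\exp(-sM)X\qquad(X\in L_{e(s)}).
\]

The immersions of exponential type also have an extrinsic description. Its conformal counterpart for families of spheres is due to Thomsen; see \cite[Section 5]{LS}.

\begin{proposition}\label{prop:osc}
Let $f:\HH^3\to\HH^4$ be smooth and of exponential type. Along an arc of non-umbilic leaves, consider the curve traced in $\partial\HH^4$ by the images of the vertices. At each regular point of this curve, the image of the leaf is the hyperbolic plane bounded by the osculating circle.
\end{proposition}

\begin{proof}
By \eqref{eq:frame}, $\Phi$ is constant on the leaves and $\Phi'=\Phi R_e$ in the parameter $\theta$. The curve is $[\zeta]$, where $\zeta=\Phi e'$. Since $e$ is null, $e'$, $e''$ and $e'''$ are orthogonal to $e$. Hence $\zeta'=\Phi e''$ and $\zeta''=\Phi e'''$, and all three vectors $\zeta,\zeta',\zeta''$ lie in the $3$-dimensional span of $f(L_e)$. At a regular point $\inner\zeta{\zeta''}=-\inner{\zeta'}{\zeta'}\neq0$, so they are linearly independent. Their span is the subspace defining the osculating circle.
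\end{proof}

\subsection{Two cones glued along a geodesic}

\begin{example}\label{ex:two}
In the upper half-plane let $h_\infty=\kappa(w)\,dw^2/r$, where $\kappa(w)=e^{-1/w}$ for $w>0$ and $\kappa(w)=0$ for $w\le0$. Let $h_0$ be its pull-back under the isometry $w+ir\mapsto-1/(w+ir)$. Then $h_\infty\ne0$ exactly where $w>0$, and $h_0\ne0$ exactly where $w<0$. By Theorem~\ref{thm:exp}, $h_\infty+h_0$ defines a smooth immersion of exponential type with two vertices. Its umbilic set is the single geodesic $w=0$. For finite $k$, the choice $\kappa(w)=\max(w,0)^{k+1}$ gives a $C^{k+2}$ example.
\end{example}

This is a hyperbolic version of a Euclidean example of Heintze \cite[3.9.4]{K}. Its curve of rulings has a corner. Thus \cite[Proposition 4.7]{H}, which concerns umbilic sets without interior, depends on the differentiability of the rulings and does not apply to all smooth isometric immersions. Similarly, by Theorem~\ref{thm:ruled}, \cite[Corollary 3.5]{H} cannot be read as saying that every isometric immersion is generated by one curve.

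\begin{thebibliography}{AMT}
\bibitem[AH]{AH} K. Abe and A. Haas, \emph{Isometric immersions of $H^n$ into $H^{n+1}$}, Differential geometry: Riemannian geometry, Proc. Sympos. Pure Math. \textbf{54}, Amer. Math. Soc., 1993, 23--30.
\bibitem[AMT]{AMT} K. Abe, H. Mori and H. Takahashi, \emph{A parametrization of isometric immersions between hyperbolic spaces}, Geom. Dedicata \textbf{65} (1997), 31--46.
\bibitem[AP]{AP} S. Alexander and E. Portnoy, \emph{Cylindricity of isometric immersions between hyperbolic spaces}, Trans. Amer. Math. Soc. \textbf{237} (1978), 311--329.
\bibitem[EM]{EM} D. B. A. Epstein and A. Marden, \emph{Convex hulls in hyperbolic space, a theorem of Sullivan, and measured pleated surfaces}, London Math. Soc. Lecture Note Ser. \textbf{111}, Cambridge Univ. Press, 1987, 113--253.
\bibitem[F]{F} D. Ferus, \emph{On isometric immersions between hyperbolic spaces}, Math. Ann. \textbf{205} (1973), 193--200.
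\bibitem[HN]{HN} P. Hartman and L. Nirenberg, \emph{On spherical image maps whose Jacobians do not change sign}, Amer. J. Math. \textbf{81} (1959), 901--920.
\bibitem[H]{H} A. Honda, \emph{Isometric immersions of the hyperbolic plane into the hyperbolic space}, Tohoku Math. J. (2) \textbf{64} (2012), 171--193. Numbering refers to arXiv:1009.3994.
\bibitem[Ho]{Ho} P. Hornung, \emph{Approximation of flat $W^{2,2}$ isometric immersions by smooth ones}, Arch. Ration. Mech. Anal. \textbf{199} (2011), 1015--1067.
\bibitem[HZ]{HZ} Z.-J. Hu and G.-S. Zhao, \emph{Isometric immersions from the hyperbolic space $H^2(-1)$ into $H^3(-1)$}, Proc. Amer. Math. Soc. \textbf{125} (1997), 2693--2697.
\bibitem[K]{K} W. Klingenberg, \emph{A Course in Differential Geometry}, Springer, 1978.
\bibitem[LS]{LS} R. Langevin and G. Solanes, \emph{The geometry of canal surfaces and the length of curves in de Sitter space}, Adv. Geom. \textbf{11} (2011), 585--601; arXiv:1108.2363.
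\bibitem[M]{M} S. Mardare, \emph{On systems of first order linear partial differential equations with $L^p$ coefficients}, Adv. Differential Equations \textbf{12} (2007), 301--360.
\bibitem[N]{N} K. Nomizu, \emph{Isometric immersions of the hyperbolic plane into the hyperbolic space}, Math. Ann. \textbf{205} (1973), 181--192.
\bibitem[OS]{OS} B. O'Neill and E. Stiel, \emph{Isometric immersions of constant curvature manifolds}, Michigan Math. J. \textbf{10} (1963), 335--339.
\bibitem[P]{P} M. R. Pakzad, \emph{On the Sobolev space of isometric immersions}, J. Differential Geom. \textbf{66} (2004), 47--69.
\bibitem[U]{U} V. Ushakov, \emph{The explicit general solution of trivial Monge--Amp\`ere equation}, Comment. Math. Helv. \textbf{75} (2000), 125--133.
\end{thebibliography}

\end{document}
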